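\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\End}{\mathcal E\!nd\,}
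\newcommand{\sHom}{\mathcal H\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\pr}{pr}

\title[Brill--Noether theory on elliptic surfaces]{Brill--Noether theory for curves on elliptic surfaces of Kodaira dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Lazarsfeld's theorem on surfaces of positive Kodaira dimension. Let $C$ be a general multisection of degree $k$ and large genus $g$ on an elliptic surface over $\PP^1$ with a section and irreducible fibers, where $k$ is prime or $k\geq 13$. We show that all Brill--Noether splitting loci of $C$ have the expected dimension once an invariant of the class of $C$ in the Mordell--Weil lattice exceeds a constant multiple of $g$. For $k\geq 5$ this condition is necessary, up to the value of the constant. For prime $k$ the open splitting loci are also smooth. In place of the simplicity of Lazarsfeld--Mukai bundles, the proof uses a dimension bound: among the relevant stable bundles, those carrying a Higgs field fill at most about half of the dimension of the moduli space.
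\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\colon C\to\PP^1$ be a cover of degree $k$ by a smooth complex projective curve of genus $g$. For a splitting type $\vec e=(e_1\leq\cdots\leq e_k)$, let $U^{\vec e}(C)\subset\Pic(C)$ be the locus of line bundles $L$ with $\alpha_*L\cong\cO(\vec e\,)=\bigoplus\cO(e_i)$. Let $W^{\vec e}(C)$ be the closed locus where $\alpha_*L$ is $\cO(\vec e\,)$ or a specialization of it. The expected codimension of these loci is
\[
u(\vec e\,)=h^1(\End\cO(\vec e\,))=\sum_{i<j}\max\{0,e_j-e_i-1\}.
\]
The cover is \emph{Hurwitz--Brill--Noether general} if $W^{\vec e}(C)$ is nonempty of pure dimension $g-u(\vec e\,)$ when this number is nonnegative, and is empty otherwise. A general cover has this property \cite{CPJ,Lar}. Since $W^r_d(C)$ is a union of splitting loci, every cover with this property satisfies the formula of Pflueger and Jensen--Ranganathan \cite{JR,Pf} for $\dim W^r_d$ on a general $k$-gonal curve.

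Lazarsfeld discovered that curves moving on a suitable K3 surface are Brill--Noether general, although they are very special in moduli \cite{Laz}. Farkas, Feyzbakhsh and Rojas found the corresponding statement for covers, on elliptic K3 surfaces \cite{FFR}. These theorems and their variants concern curves $C\subset S$ with $K_S\cdot C\leq 0$. Our main result shows that generality persists on surfaces of Kodaira dimension one, and identifies the invariant that governs it.

Throughout, $\pi\colon S\to\PP^1$ is a smooth projective elliptic surface with a section $\sigma$ and with irreducible fibers. We write $F$ for the class of a fiber and assume that
\[
K=K_S=\kappa F,\qquad \kappa\geq 1 .
\]
Let $\Lambda=\langle\sigma,F\rangle^\perp\subset\Pic(S)$ be the Mordell--Weil lattice, with norm $\|x\|^2=-x^2$, and let $\overline D\in\Lambda$ be the orthogonal projection of a divisor class $D$. For fixed $k$, put
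\[
\lambda(D)=\min\bigl\{\|kQ-r\overline D\|^2 \;:\; Q\in\Lambda,\ 0<r<k\bigr\}.
\]
For instance, if $\overline D$ generates $\Lambda$, then $\lambda(D)$ is the height of that generator. The \emph{genus} of a line bundle $\cL$ on $S$ is defined by $2g-2=\cL\cdot(\cL+K)$.

\begin{maintheorem}\label{thm:A}
Let $k$ be a prime or an integer $k\geq 13$. There is a constant $c$, depending only on $k$, with the following property. Let $\cL$ be a line bundle on a surface $S$ as above, with $\cL\cdot F=k$ and genus $g\geq c\kappa$.
\begin{enumerate}
\item If $\lambda(\cL)\geq cg$, then $\dim|\cL|=g-(k-1)\kappa$, and a general $C\in|\cL|$ is a smooth Hurwitz--Brill--Noether general cover of $\PP^1$. If $k$ is prime, every $U^{\vec e}(C)$ is moreover smooth.
\item If $k\geq 5$ and $\lambda(\cL)\leq g/4$, then no smooth irreducible member of $|\cL|$ is Hurwitz--Brill--Noether general.
\end{enumerate}
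\end{maintheorem}

The bound on the genus also has the right order in $\kappa$, since $|\cL|$ has negative expected dimension for $g<(k-1)\kappa$. The hypotheses of (1) can be met in every large genus, with $K\cdot C$ a positive fraction of $g$; see Corollary~\ref{cor:exist}.

The main technical step concerns vector bundles alone. Stability will mean slope stability for the ample class $N=\sigma+(2\kappa+4)F$. For a bundle $\cV$ of rank $k$, write $\Delta(\cV)=2kc_2-(k-1)c_1^2$ and $\lambda(\cV)=\lambda(c_1(\cV))$.

\begin{maintheorem}\label{thm:B}
For every $k\geq 2$ there is a constant $c'$ with the following property. Fix Chern classes for rank $k$ bundles on $S$ such that $\lambda\geq c'\max\{\Delta,\kappa\}$. Then the space of pairs $(\cV,\varphi)$, where $\cV$ is a stable bundle with these classes and $\varphi\colon\cV\to\cV(K+\sigma)$ is nonzero and traceless, has dimension at most $\frac12\Delta+c'\kappa$.
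\end{maintheorem}

\noindent For comparison, the moduli space of such bundles has expected dimension $\Delta-(k^2-1)(\kappa+2)$.

\subsection{Context and motivation}
The Brill--Noether theorem was first proved by degeneration \cite{GH}, and so were its analogues for covers \cite{CPJ,JR,Lar,LLV,Pf}. Lazarsfeld's proof identifies a specific family of smooth curves whose general member satisfies it. Further such families have been found on abelian surfaces \cite{BL}, on blow-ups of the plane at nine points \cite{ABFS}, and on elliptic ruled surfaces \cite{FT}. Lazarsfeld's method has been carried over to rational surfaces with an anticanonical pencil \cite{LC}, and recently to regular surfaces under positivity assumptions on $-K_S|_C$ \cite{GK}.

For covers, \cite{FFR} computes $\dim W^r_d(C)$ for general curves on elliptic K3 surfaces whose multisection degrees are all divisible by $k$, and on Halphen surfaces. In the K3 case it also proves smoothness of the loci whose splitting type has balanced nonnegative part. To our knowledge, Theorem~\ref{thm:A} is the first theorem of this kind on surfaces of positive Kodaira dimension. It applies to all splitting types.

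The sign of the canonical class enters through the obstructions. Deformations of a bundle $\cV$ are obstructed by traceless maps $\cV\to\cV\otimes K_S$. If $-K_S$ is effective, such a map gives an endomorphism, which a hypothesis on the Picard lattice can exclude. If $K_S$ is positive, the map can have a nonzero characteristic polynomial, and this argument no longer applies. We estimate the size of the obstructed locus instead.

\subsection{Approach and techniques}
A relative Fourier--Mukai transform turns $(C,L)$ into a rank $k$ bundle $\cV$ on $S$ with $\cV|_\sigma=\alpha_*L$. This is the spectral construction of Friedman--Morgan--Witten \cite{FMW}, and we use it through Bridgeland's equivalences \cite{Br}. Restriction to $\sigma$ is a smooth map of moduli problems unless $\cV$ has a Higgs field as in Theorem~\ref{thm:B}. When $\lambda$ is large, Bogomolov's inequality forces every such field to be generically invertible.

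As in the generic smoothness theorems of Donaldson and Zuo \cite{Do,Zuo}, we fix the spectral cover of the field; see \cite{OG} for a different approach to those theorems. We then perform elementary modifications, in the manner of Langton \cite{Lan}, along the components of the discriminant. Each modification loses at most about half as many parameters as it lowers $\Delta$, and this gives Theorem~\ref{thm:B}.

The factor $\frac12$ is borderline, because $\dim|\cL|$ is also close to $\frac12\Delta$. We therefore examine the case of near equality, and show that a single modification removes the pole of the Higgs field. For prime $k$ this is a contradiction. For composite $k$ we finish with a second Fourier--Mukai transform and an isotropy argument going back to Mumford \cite{Mu}.

Three things are left open: composite degrees $k\leq 12$, smoothness in composite degree, and the range $g/4<\lambda<cg$. We have not tried to make the constants explicit.

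\setcounter{tocdepth}{1}
\tableofcontents

\section{Lattices and linear systems}

Fix $k\geq 2$. The constant implied by $O(\cdot)$ depends only on $k$; in particular it is independent of $S$ and of the constant $c$. The constant implied by $O_T(\cdot)$ may also depend on $T$.

\subsection{The Mordell--Weil lattice}
We have $h^1(\cO_S)=0$ and $\chi(\cO_S)=-\sigma^2=\kappa+2$. There is an orthogonal decomposition $\Pic(S)=\langle\sigma,F\rangle\oplus\Lambda$. The group $\Lambda$ is torsion-free, and restriction identifies it with the group of degree zero classes on the generic fiber \cite{Sh}. Put
\[
M=K+\sigma,\qquad\text{so that}\qquad M\cdot F=N\cdot F=1,\quad M\cdot N=2\kappa+2,\quad N^2=3\kappa+6 .
\]
For a rational class $x$ and $t\geq 0$, the Hodge index theorem on $\langle\sigma,F\rangle$ gives
\begin{equation}\label{eq:hodge}
x^2\leq\frac{(x\cdot(N+tF))^2}{(N+tF)^2}-\|\overline x\|^2,\qquad\text{and}\qquad x^2=-\|\overline x\|^2\ \text{ if } x\cdot F=0 .
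\end{equation}
The number $\lambda(D)=\lambda(-D)$ depends only on $\overline D$ modulo $k\Lambda$, and
\begin{equation}\label{eq:lip}
\lambda(D+D')^{1/2}\geq\lambda(D)^{1/2}-k\|\overline{D'}\| .
\end{equation}

\begin{definition}
Let $b=2(k!)^2$. An effective divisor is \textbf{small} if it is contained in a member of $|bM|$. The \textbf{weight} $w(\Gamma)$ of an integral curve $\Gamma$ is $1$ if $\Gamma$ is a fiber and $\kappa$ otherwise.
\end{definition}

\begin{lemma}\label{lem:small}
Let $Z$ be a small divisor and $\Gamma$ a small integral curve.
\begin{enumerate}
\item The sum of the weights of the components of $Z$, counted with multiplicity, is $O(\kappa)$.
\item The numbers $\Gamma\cdot Z$, $\Gamma^2$, $\Gamma\cdot M$ and $p_a(\Gamma)$ are $O(w(\Gamma))$.
\item If $D'$ is an integral combination of components of $Z$, then $\lambda(D+D')^{1/2}\geq\lambda(D)^{1/2}-O(\kappa^{1/2})$.
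\item For $j=O(1)$ we have $h^0(jM)=O(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z\cdot F\leq b$ and $Z\cdot N\leq 4b\kappa$. This proves (1), and (2) for fibers. If $\Gamma,\Gamma'$ are small and horizontal, then $\Gamma^2\geq-2-b\kappa$ by adjunction, while $\Gamma^2$ and $(\Gamma+\Gamma')^2$ are at most $O(\kappa)$ by \eqref{eq:hodge}. Since $\sigma$ is small, (2) follows. By \eqref{eq:hodge} we also get $\|\overline\Gamma\|^2=O(\kappa)$. For (3), reduce the coefficients of $D'$ modulo $k$ and apply \eqref{eq:lip}. For (4), remove the $j$ copies of $\sigma$ one at a time.
\end{proof}

\subsection{A vanishing theorem}
The next proof follows Reider's method \cite{Re}.

\begin{lemma}\label{lem:van}
Let $\cA$ be a line bundle whose fiber degree $d>0$ divides $k$, with $\lambda(\cA)\geq 2k^4\kappa$. If $(\cA-K)^2>0$, then $H^1(\cA)=H^2(\cA)=0$.
\end{lemma}

\begin{proof}
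First, a class $H$ with $H\cdot F=d$ and $H^2\geq d^2(\kappa+2)$ is nef. Indeed, let $\Gamma$ be an integral curve with $\Gamma\cdot H<0$, and put $\beta=\Gamma\cdot F>0$. Then $(d\Gamma-\beta H)^2\leq 0$ and adjunction give $\beta^2H^2<-d^2\Gamma^2\leq d^2(2+\beta\kappa)$, which is impossible.

Now put $H=\cA-K$, so that $H+tF$ is nef for $t=d(\kappa+2)$. We have $H^2(\cA)=0$ because $d>0$. If $H^1(\cA)\neq 0$, there is a nonsplit extension of $\cO(H)$ by $\cO$, with discriminant $-H^2<0$. By Bogomolov's theorem it has a saturated line subsheaf $\cO(H-B)$ such that $H-2B$ lies in the interior of the positive cone and $B\cdot(H-B)\leq c_2=0$. This subsheaf has no nonzero map to $\cO$, so $B$ is effective, and $B\neq 0$ as the extension does not split. Let $\beta=B\cdot F$, so $0\leq\beta<d/2$.

If $\beta=0$, then $B$ is a sum of fibers and $B\cdot(H-B)>0$. If $\beta>0$, put $x=dB-\beta H$. Then $x\cdot F=0$ and $\|\overline x\|^2\geq d^2\lambda(\cA)/k^2$, so
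\[
B\cdot(H-B)=\Bigl(1-\frac{2\beta}{d}\Bigr)B\cdot H+\frac{\beta^2H^2+\|\overline x\|^2}{d^2}\geq-t\beta+\frac{\lambda(\cA)}{k^2}>0 .
\]
Both cases contradict $B\cdot(H-B)\leq 0$.
\end{proof}

\begin{corollary}\label{cor:cliff}
Let $\cA$ be effective, with fiber degree $d>0$ dividing $k$ and $\lambda(\cA)\geq 2k^4\kappa$. Then either $h^0(\cA)=\chi(\cA)$, or $d\geq 2$ and $\dim|\cA|\leq\frac12(d+2)\kappa+d$.
\end{corollary}

\begin{proof}
We have $R^1\pi_*\cA=0$. Suppose $h^1(\cA)\neq 0$. The rank $d$ bundle $\pi_*\cA$ on $\PP^1$ then has nonzero $H^0$ and $H^1$, so $d\geq 2$. By Lemma~\ref{lem:van} there is $j\geq 1$ with $0<(\cA+jF-K)^2\leq 2d$. The same lemma and Riemann--Roch give
\[
h^0(\cA)+1\leq h^0(\cA+jF)=\chi(\cA+jF)\leq\kappa+2+d+\tfrac12d\kappa.\qedhere
\]
\end{proof}

\section{Vector bundles: stability and Fourier--Mukai transforms}

\subsection{Admissible bundles}
Write $\mu$ for the $N$-slope. A torsion-free sheaf is \emph{generically stable} if its restriction to the generic fiber, a curve over $\CC(\PP^1)$, is stable. Such a sheaf is $(N+tF)$-stable for $t\gg 0$. By Bogomolov's inequality, $\Delta\geq 0$ for any sheaf that is semistable for some ample class \cite[Theorem 3.4.1]{HL}. If a rank $k$ bundle $\cV$ on a smooth surface has a filtration with torsion-free factors $G_i$ of rank $r_i$, then
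\begin{equation}\label{eq:filt}
\frac{\Delta(\cV)}{k}=\sum_i\frac{\Delta(G_i)}{r_i}-\sum_ir_i\nu_i^2,\qquad \nu_i=\frac{c_1(G_i)}{r_i}-\frac{c_1(\cV)}{k}.
\end{equation}

\begin{lemma}\label{lem:gap}
There is a constant $c_0=O(1)$, with $c_0\geq 2k^4$, such that the following holds for every rank $k$ bundle $\cV$ with $\lambda(\cV)\geq c_0\max\{\Delta(\cV),\kappa\}$. The bundle $\cV$ is stable if and only if it is generically stable. In that case every subsheaf $\cW$ of rank strictly between $0$ and $k$ satisfies
\[
\mu(\cW)<\mu(\cV)-12b\kappa .
\]
\end{lemma}

\begin{proof}
Consider a filtration with at least two torsion-free factors, all with $\Delta(G_i)\geq 0$. Then $\|\overline{\nu_i}\|^2\geq\lambda(\cV)/k^4$. Suppose that the $\nu_i$ are all orthogonal to one class $N+tF$, or all orthogonal to $F$, or all satisfy $|\nu_i\cdot N|\leq 12kb\kappa$. Then \eqref{eq:hodge} and \eqref{eq:filt} give $\Delta(\cV)\geq\lambda(\cV)/k^3-O(\kappa)$. So for $c_0$ large, none of these three kinds of filtration exists.

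Excluding the first kind shows that $\cV$ is not strictly semistable for any $N+tF$. Stability for one $t\geq 0$ therefore implies stability for all $t\geq0$ \cite[Lemma 4.C.5]{HL}. Thus a generically stable $\cV$ is stable. Conversely, a stable $\cV$ is semistable on the generic fiber, and is stable there because the second kind is excluded. Finally, suppose $\cV$ is stable and a saturated $\cW$ violates the inequality. Then the Harder--Narasimhan filtrations of $\cW$ and $\cV/\cW$ together form a filtration of the third kind.
\end{proof}

\begin{definition}
A rank $k$ bundle $\cV$ is \textbf{admissible} if it is stable and $\lambda(\cV)\geq c_0\max\{\Delta(\cV),\kappa\}$.
\end{definition}

\begin{lemma}\label{lem:div}
Let $\cV$ be admissible and $0\leq j\leq 3b$.
\begin{enumerate}
\item Every nonzero map $\cV\to\cV(jM)$ is generically invertible.
\item We have $h^0(\End\cV(jM))=O(\kappa)$.
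\item A nonzero traceless $\varphi\colon\cV\to\cV(M)$ has an irreducible minimal polynomial over $\CC(S)$, whose degree $m\geq 2$ divides $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a nonzero map, twisted by $-jM$, is a subsheaf of $\cV$ of slope at least $\mu(\cV)-4j\kappa$. So (1) follows from Lemma~\ref{lem:gap}. By (1), the determinant is a polynomial map to $H^0(kjM)$ whose zero fiber is a point, which gives (2). Let $p$ be a monic irreducible factor of the characteristic polynomial of $\varphi$, of degree $m$. Its coefficients are regular sections of multiples of $M$, since $S$ is normal. The map $p(\varphi)\colon\cV\to\cV(mM)$ has determinant zero, so it vanishes by (1). This proves (3).
\end{proof}

Let $\bM$ be the moduli space of stable rank $k$ bundles on $S$. Its expected dimension at $\cV$ is
\[
\ed(\cV)=h^1(\End\cV)-h^2(\End_0\cV)=\Delta(\cV)-(k^2-1)(\kappa+2).
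\]
For a line bundle $A$, let $\bH(A)\to\bM$ be the scheme of pairs $(\cV,\varphi)$ with $0\neq\varphi\in H^0(\End_0\cV(A))$. We call $\varphi$ a \emph{Higgs field}.

\subsection{From line bundles to vector bundles}\label{sec:FM}
We use the following case of \cite[Theorems 1.2 and 5.3]{Br}. For coprime integers $a>0$ and $a'$, the relative moduli space $J(a,a')$ of stable sheaves of rank $a$ and degree $a'$ on the fibers of $\pi$ is a relatively minimal elliptic surface. There is a tautological sheaf on $S\times_{\PP^1}J(a,a')$, flat over both factors, and any such sheaf is the kernel of an equivalence of derived categories in either direction. Since $S$ has a section, taking determinants on smooth fibers identifies $J(a,a')$ with $S$. For $(a,a')=(1,-1)$, the ideal of the diagonal in $S\times_{\PP^1}S$ is a tautological sheaf.

Let $\cL$ be as in Theorem~\ref{thm:A}(1), with $c$ large. Lemma~\ref{lem:van} applies to $\cL$ and to $\cL-F$. Since $\cL$ is globally generated on each fiber, $|\cL|$ is base point free, and by Riemann--Roch it has dimension $g-(k-1)\kappa$. As $\cL^2>0$, the smooth irreducible members form a dense open set $B\subset|\cL|$. Let $\cP\to B$ be the relative Picard scheme in a fixed degree. For $(C,L)\in\cP$, with inclusion $i\colon C\to S$ and $\alpha=\pi|_C$, define a rank $k$ bundle by
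\begin{equation}\label{eq:V}
0\to\cV\to\pi^*\alpha_*(L(\sigma))\to i_*L(\sigma)\to 0 .
\end{equation}

\begin{proposition}\label{prop:FM}
The bundle $\cV$ is admissible, $\cV|_\sigma\cong\alpha_*L$, and the resulting map $\cP\to\bM$ is injective. We have
\[
\lambda(\cV)=\lambda(\cL),\qquad \Delta(\cV)=2g+O(\kappa),\qquad\ed(\cV)=\dim\cP=2g-(k-1)\kappa .
\]
If $H^0(\End_0\cV(M))=0$, then the Kodaira--Spencer map $T_{(C,L)}\cP\to H^1(\End\alpha_*L)$ is surjective.
\end{proposition}

\begin{proof}
The sequence \eqref{eq:V} remains exact on $\sigma$, where its kernel is $\alpha_*L$. On the geometric generic fiber, $\cV$ is $\bigoplus\cO(-p_j)$, where the $p_j$ are the $k$ points of $C$. They are permuted transitively by the Galois group, so $\cV$ is generically stable. Also $\overline{c_1(\cV)}=-\overline\cL$.

The bundle $\cV$ is the transform of $i_*L(\sigma)$ with kernel the ideal of the diagonal. Hence it determines $(C,L)$, and
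\[
H^1(\End\cV)=\Ext^1(i_*L,i_*L)=T_{(C,L)}\cP,\qquad\chi(\End\cV)=-\cL^2 .
\]
The second identity gives the numerical formulas. Lemma~\ref{lem:gap} then shows that $\cV$ is admissible. Finally, the cokernel of $H^1(\End\cV)\to H^1(\End\cV|_\sigma)$ embeds in $H^2(\End_0\cV(-\sigma))$, which is dual to $H^0(\End_0\cV(M))$.
\end{proof}

\section{Examples: large and small heights}

Before turning to the proof of Theorem~\ref{thm:A}(1), we show that its hypothesis on $\lambda$ can be met, and that it cannot be dropped.

\begin{corollary}\label{cor:exist}
Let $k$ and $c$ be as in Theorem~\ref{thm:A}, let $n\geq 2$ be prime to $k$, and put $\kappa=2n-2$. For every $g\geq c\kappa$ there is an elliptic surface with $K=\kappa F$ carrying a linear system of dimension $g-(k-1)\kappa$ whose general member is a Hurwitz--Brill--Noether general cover of degree $k$ and genus $g$.
\end{corollary}

\begin{proof}[Proof, assuming Theorem~\ref{thm:A}(1)]
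For each $m\geq 2$ there is a K3 surface whose Picard lattice is the sum of a hyperbolic plane and $\langle-2m\rangle$ \cite[Corollary 2.9]{Mo}. It is elliptic with a section and irreducible fibers, and its Mordell--Weil lattice is generated by a class $P_0$ with $\|P_0\|^2=2m$. Let $f\colon S\to S_0$ be its base change by a degree $n$ map $\PP^1\to\PP^1$ branched away from the singular fibers. Then $K_S=\kappa F$. Put $P=f^*P_0$. For $Q\in\Lambda$ and $0<r<k$, the class $f_*(kQ-rP)=kf_*Q-rnP_0$ is a nonzero multiple of $P_0$. As $\|f_*x\|^2\leq n\|x\|^2$, we get $\lambda(P)\geq 2m/n$.

As $j$ varies, the genus of $\cL=k\sigma+jF+P$ runs over all integers congruent to $1-mn$ modulo $k$. Choose $m\geq cng$ with $1-mn\equiv g\pmod k$.
\end{proof}

When $\lambda$ is small, line bundles on the surface restrict to very unbalanced line bundles on $C$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
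Let $C\in|\cL|$ be smooth and irreducible. There are $Q\in\Lambda$ and $2\leq r\leq k-2$ with $\|kQ-r\overline C\|^2\leq g$. Indeed, if the minimum defining $\lambda$ occurs at $r=1$ or $r=k-1$, we may double the minimizing vector. Choose a divisor $D$ with $D\cdot F=r$ and $\overline D=Q$, and put $E=\alpha_*\cO_C(D)$. Then $\pi_*\cO(D)$ is a rank $r$ subsheaf of $E$ with Euler characteristic $\chi(\cO_S(D))$. Let $E_1$ be its saturation. Since $H^1(\End E)$ surjects onto $H^1(\sHom(E_1,E/E_1))$, we have
\[
h^1(\End E)\geq k\chi(\cO_S(D))-r\chi(E)-r(k-r).
\]
Now use $\chi(E)=D\cdot C+1-g$, together with $C^2=2g+O(\kappa)$ and $(kD-rC)^2=-\|kQ-r\overline C\|^2$. The right side equals
\[
\frac{r(k-r)}{k}\,g-\frac{\|kQ-r\overline C\|^2}{2k}+O(\kappa)\ \geq\ g+\frac g{2k}-O(\kappa),
\]
because $r(k-r)\geq k+1$. For $c$ large this exceeds $g$.
\end{proof}

\section{A dimension bound for Higgs fields}

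In this section we prove Theorem~\ref{thm:B}.

\subsection{Strategy}
The characteristic polynomial of a Higgs field determines a small divisor $D$. A family of pairs $(\cV,\varphi)$ with this polynomial can move in two ways: by moving a sheaf on the spectral cover, or by changing $\cV$ along $D$. The second kind of motion is limited unless $\cV$ is very unstable on a component of $D$. We first remove such instability by elementary modifications, keeping count of the parameters lost. We then bound the tangent space at the end of the process.

\begin{definition}
Let $\Gamma\subset S$ be an integral curve with normalization $\nu\colon\widetilde\Gamma\to\Gamma$. The \textbf{gap} of $\cV$ along $\Gamma$ is the largest difference between consecutive Harder--Narasimhan slopes of $\nu^*\cV$. It is $0$ if $\nu^*\cV$ is semistable.
\end{definition}

\subsection{Elementary modifications}
Suppose that $\cV$ has gap $\gamma>0$ along $\Gamma$. Cut the Harder--Narasimhan filtration at the first place where the gap is attained:
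\[
0\to\widetilde E_+\to\nu^*\cV\to\widetilde E_-\to 0 .
\]
Let $r_\pm$ be the ranks of $\widetilde E_\pm$. Let $E_-$ be the image of $\cV\to\nu_*\widetilde E_-$, let $\cV'$ be its kernel, and put $E_+=\ker(\cV|_\Gamma\to E_-)$. Since $E_-$ is pure, $\cV'$ is locally free. We call it the \emph{modification} of $\cV$ along $\Gamma$. There is an exact sequence
\begin{equation}\label{eq:reverse}
0\to E_-(-\Gamma)\to\cV'|_\Gamma\to E_+\to 0,
\end{equation}
and $\cV$ is recovered from it by $\cV(-\Gamma)=\ker(\cV'\to E_+)$. Define the degree of a rank $r$ sheaf $E$ on $\Gamma$ to be $\chi(E)-r\chi(\cO_\Gamma)$. Riemann--Roch gives $c_1(\cV')=c_1(\cV)-r_-\Gamma$ and
\begin{equation}\label{eq:drop}
\Delta(\cV)-\Delta(\cV')=2a+r_+r_-\Gamma^2,\qquad a=r_-\deg E_+-r_+\deg E_- .
\end{equation}

\begin{lemma}\label{lem:step}
There is a constant $T_1=O(1)$ with the following property. Let $A=M-Z$ with $Z$ small or zero, and let $Y\subset\bH(A)$ be an irreducible subvariety whose bundles are admissible, with discriminant $\Delta$. Suppose that the general member has gap $\gamma>T_1w(\Gamma)$ along a small integral curve $\Gamma$.

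Then the modification $\cV'$ of the general member is stable, is preserved by $\varphi$, and has discriminant $\Delta'<\Delta$. After shrinking $Y$, the pairs $(\cV',\varphi)$ form an irreducible subvariety $Y'\subset\bH(A)$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\dim Y\leq\dim Y'+\frac12(\Delta-\Delta')-\frac12\gamma$.
\item[(b)] $\dim Y\leq\dim Y'+\frac12(\Delta-\Delta')+O(w(\Gamma))$, and $\varphi$ maps $\cV'$ into $\cV'(A-\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w(\Gamma)$. The sheaves $E_\pm$ have colength at most $kp_a(\Gamma)=O(w)$ in $\nu_*\widetilde E_\pm$. Consider the bundle $\cH=\sHom(\widetilde E_-(-\Gamma),\widetilde E_+)$ on $\widetilde\Gamma$. Its smallest Harder--Narasimhan slope is $\gamma+\Gamma^2$. For $T_1$ large it has no $H^1$, and \eqref{eq:drop} and Lemma~\ref{lem:small} give
\begin{equation}\label{eq:h0}
h^0(\cH)=\tfrac12(\Delta-\Delta')+O(w),\qquad\Delta'<\Delta .
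\end{equation}
As $\mu(\cV')\geq\mu(\cV)-4b\kappa$, the bundle $\cV'$ is stable by Lemma~\ref{lem:gap}. As $\gamma>A\cdot\Gamma$, the field $\varphi$ preserves $\widetilde E_+$, hence also $\cV'$. Let $\varphi_\pm$ be the induced fields on $\widetilde E_\pm$. The construction works in families over a dense open subset of $Y$, and so defines a morphism $Y\to Y'$ after shrinking.

By \eqref{eq:reverse}, a fiber of $Y\to Y'$ is parametrized by $\varphi$-invariant quotients of a fixed sheaf $\cV'|_\Gamma$. The tangent space to the scheme of such quotients consists of the maps $E_-(-\Gamma)\to E_+$ that commute with $\varphi$. It embeds in $H^0(\cH_\varphi)$, where
\[
\cH_\varphi=\ker\bigl(\cH\to\cH(A),\ h\mapsto\varphi_+h-h\varphi_-\bigr)
\]
is a subbundle of $\cH$.

Suppose $\cH_\varphi\neq\cH$ at the general point of $Y$, and fix $x\in\widetilde\Gamma$. The bundle $\cH(-jx)$ is globally generated for $0\leq j\leq\gamma-O(w)$. For each such $j$, some section of $\cH$ therefore has image in $\cH/\cH_\varphi$ vanishing to order exactly $j$ at $x$. Hence
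\begin{equation}\label{eq:loss}
h^0(\cH_\varphi)\leq h^0(\cH)-\gamma+O(w).
\end{equation}
With \eqref{eq:h0}, this gives (a) for $T_1$ large.

Suppose instead that $\cH_\varphi=\cH$. Then $\varphi_+$ and $\varphi_-$ are multiplication by the same scalar, which is zero because $\varphi$ is traceless. By \eqref{eq:reverse}, the restriction of $\varphi$ to $\cV'|_\Gamma$ factors through a map $E_+\to E_-(A-\Gamma)$. On $\widetilde\Gamma$ this induces a map to $\widetilde E_-(A-\Gamma)$ from a subsheaf of colength $O(w)$ in $\widetilde E_+$. For $T_1$ large it vanishes, by comparison of slopes. With \eqref{eq:h0}, this gives (b).
\end{proof}

\subsection{Bundles with small gaps}
Let $(\cV,\varphi)\in\bH(M)$ with $\cV$ admissible, and let $p$ be the minimal polynomial of $\varphi$, of degree $m$. Let $q\colon S'\to S$ be a smooth projective model of the splitting field of $p$ on which the Galois group acts. It has degree $n\leq k!$. The roots $x_1,\ldots,x_m$ of $p$ are sections of $q^*M$. Choose an integral linear combination $\theta$ of them that generates the splitting field.

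Let $\delta$ be the product of the discriminants of $p$ and of the minimal polynomial of $\theta$, and let $D$ be its divisor. Then $D$ is small, and we may choose it to depend only on the characteristic polynomial of $\varphi$. We call $D$ the \emph{discriminant divisor}. The powers of $\theta$ give inclusions
\begin{equation}\label{eq:theta}
R\subset q_*\cO_{S'}\subset R(D),\qquad R=\bigoplus_{j=0}^{n-1}\cO(-jM).
\end{equation}

\begin{lemma}\label{lem:tame}
Suppose that the gap of $\cV$ along each component $\Gamma$ of $D$ is at most $Tw(\Gamma)$. Then the tangent space to $\bH(M)$ at $(\cV,\varphi)$ has dimension at most $\frac12\Delta(\cV)+O_T(\kappa)$. If $k$ is prime, it has dimension $O_T(\kappa)$.
\end{lemma}

\begin{proof}
Let $\cZ=\ker(\ad\varphi)\subset\End\cV$. It is saturated, hence locally free. For $i,j=O(1)$ with $i>0$, we have
\begin{equation}\label{eq:tame}
h^0\bigl(\cZ(jM)|_{iD}\bigr)\leq h^0\bigl(\End\cV(jM)|_{iD}\bigr)=O_T(\kappa).
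\end{equation}
To see this, filter $\cO_{iD}$ by line bundles on the components $\Gamma$. By Lemma~\ref{lem:small}, each resulting piece pulls back to a bundle on $\widetilde\Gamma$ whose slopes are $O_T(w(\Gamma))$, and the weights add up to $O(\kappa)$.

\smallskip\noindent\emph{Step 1: reduction to the centralizer.}
By Lemma~\ref{lem:div}(2), it suffices to bound the kernel of
\[
\ad\varphi\colon H^1(\End\cV)\to H^1(\End\cV(M)).
\]
Let $\epsilon_i=\prod_{j\neq i}(\varphi-x_j)/(x_i-x_j)$ be the rational projections of $q^*\cV$ onto its eigenspaces. The maps $\delta\epsilon_i$ are regular. For a local endomorphism $f$, put $\pr(f)=\sum_i\epsilon_if\epsilon_i$. Then
\[
f=\pr(f)+\sum_{i\neq j}\frac{\epsilon_i[\varphi,f]\epsilon_j}{x_i-x_j}.
\]
Both terms are Galois invariant. Thus $\delta^2\pr$ is a regular map $\End\cV\to\cZ(2D)$. Moreover $\delta^3\colon\End\cV\to\End\cV(3D)$ is the sum of a map factoring through $\cZ(3D)$ and a map factoring through $\ad\varphi$. By \eqref{eq:tame}, the kernel of $\delta^3$ on $H^1$ has dimension $O_T(\kappa)$. So the kernel of $\ad\varphi$ has dimension at most $h^1(\cZ(3D))+O_T(\kappa)$.

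We have $h^0(\cZ(3D))=O(\kappa)$ by Lemma~\ref{lem:div}(2). The same holds for $h^2(\cZ(3D))$, since composition with $\delta^2\pr$ embeds $\Hom(\cZ,\cO(K-3D))$ in $H^0(\End\cV(K-D))$. The trace form $\cZ\to\cZ^\vee$ is injective, and the existence of $\delta^2\pr$ shows that $\delta^2$ kills its cokernel in codimension one. Hence $-2c_1(\cZ)$ is represented by an effective divisor contained in $2k^2D$, and $c_1(\cZ)\cdot M=O(\kappa)$. By Riemann--Roch,
\begin{equation}\label{eq:twist}
\chi(\cZ(jM))=\chi(\cZ)+O(\kappa)\qquad\text{for } j=O(1).
\end{equation}
The tangent space therefore has dimension at most $-\chi(\cZ)+O_T(\kappa)$.

\smallskip\noindent\emph{Step 2: the eigenbundles.}
Filter $q^*\cV$ by the kernels of $\prod_{j\leq i}(\varphi-x_j)$. Let $G_1,\ldots,G_m$ be the factors, each of rank $k/m$, and put $W_i=G_i^{\vee\vee}$. Let $V_i=\ker(\varphi-x_i)$. The projection $\epsilon_i$ identifies $W_i$ with a sheaf satisfying $V_i\subset W_i\subset V_i(q^*D)$. The $V_i$ are Galois conjugate, so the degrees of the $W_i$ with respect to $q^*N$ differ by $O(\kappa)$. The Hodge index theorem on $S'$ now gives $\nu_i^2\leq O(\kappa)$ in \eqref{eq:filt}. Therefore
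\begin{equation}\label{eq:W}
\sum_i\Delta(W_i)\leq\sum_i\Delta(G_i)\leq\frac nm\Delta(\cV)+O(\kappa).
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
Put $\mathcal G=\bigoplus\End W_i$. Since $p_g(S')\geq p_g(S)>0$, the surface $S'$ is not ruled and $\chi(\cO_{S'})\geq 0$. Since $R^1q_*\mathcal G$ has finite length, Riemann--Roch on $S'$ gives
\[
-\sum_i\Delta(W_i)\leq\chi(\mathcal G)\leq\chi(q_*\mathcal G).
\]
On the other hand, $q^*\cV(-D)\subset\bigoplus W_i\subset q^*\cV(D)$. With \eqref{eq:theta}, and because $\cZ$ is saturated, this gives
\[
\cZ(-2D)\otimes R\subset q_*\mathcal G\subset\cZ(3D)\otimes R .
\]
The cokernel of the first inclusion has $h^0=O_T(\kappa)$ by \eqref{eq:tame}. Hence $\chi(q_*\mathcal G)\leq n\chi(\cZ)+O_T(\kappa)$ by \eqref{eq:twist}, and so
\[
-\chi(\cZ)\leq\frac1n\sum_i\Delta(W_i)+O_T(\kappa).
\]
The first assertion follows from \eqref{eq:W}, as $m\geq 2$ and $\Delta(\cV)\geq 0$. If $k$ is prime, then $m=k$, so the $W_i$ are line bundles and $\Delta(W_i)=0$.
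\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Lemma~\ref{lem:small}(4), the characteristic polynomials lie in a space of dimension $O(\kappa)$. It therefore suffices to bound an irreducible $Y\subset\bH(M)$ on which the characteristic polynomial is constant. Let $D$ be the discriminant divisor.

Whenever the general member has gap greater than $T_1w(\Gamma)$ along a component $\Gamma$ of $D$, apply Lemma~\ref{lem:step} and replace $Y$ by $Y'$. In case (b), also replace the twist $A$ by $A-\Gamma$. We check that the hypotheses of the lemma persist. The discriminant of the bundle decreases, and by Lemma~\ref{lem:small}(3) the value of $\lambda$ stays above a quarter of its initial value when $c'$ is large. So the bundles remain admissible. The characteristic polynomial does not change. If the current twist is $M-Z$, then the nonzero section $\det\varphi$ of $kM$ vanishes on $Z$, so $Z$ is small.

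The process terminates by Bogomolov's inequality. The errors from steps of type (b) add up to $O(\kappa)$, by Lemma~\ref{lem:small}(1) applied to $Z$. Let $\Delta_\infty$ be the final discriminant. The last family satisfies the hypothesis of Lemma~\ref{lem:tame} with $T=T_1$. Adding the inequalities gives
\[
\dim Y\leq\tfrac12(\Delta-\Delta_\infty)+\tfrac12\Delta_\infty+O(\kappa)=\tfrac12\Delta+O(\kappa),
\]
as required. \qed

\section{Bundles of arbitrary fiber degree}

For composite $k$ we need one more estimate, with an exact constant.

\begin{proposition}\label{prop:moduli}
Let $Y\subset\bM$ be an irreducible family of admissible bundles with expected dimension $\ed$, and put $d=\gcd(k,c_1\cdot F)$. Then either $\dim Y\leq\ed$, or $d\geq 2$ and
\[
\dim Y\leq\tfrac12\ed+\tfrac12(2d+1)\kappa+d .
\]
\end{proposition}

\begin{proof}
Let $\cU$ be a tautological sheaf for rank $k/d$ and degree $c_1\cdot F/d$, as in Section~\ref{sec:FM}. Each $\cV\in Y$ is generically stable. So it is polystable on the geometric generic fiber, and its endomorphisms on the generic fiber form a division algebra, which is commutative by Tsen's theorem. Thus on the geometric generic fiber $\cV$ is a sum of $d$ pairwise nonisomorphic bundles $\cU_{y_1},\ldots,\cU_{y_d}$.

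The transform of $\cV^\vee$ with kernel $\cU$ has derived fibers $R\Hom(\cV,\cU_y)$. It is therefore locally a two-term complex of vector bundles, and it is generically exact. Up to a shift, it is a pure one-dimensional sheaf $\cF$. Its Fitting support cuts the reduced divisor $y_1+\cdots+y_d$ on the generic fiber. The class $\cA$ of this support has $\cA\cdot F=d$ and $\overline\cA=\overline{c_1(\cV)}$. From $\cA^2=-\chi(\cF,\cF)=-\chi(\End\cV)$ we get
\[
\chi(\cA)-1=\tfrac12\ed-\tfrac12(d-1)\kappa .
\]
We claim that the fibers of the support map $Y\to|\cA|$ have dimension at most $\frac12\ed+\frac12(d-1)\kappa$. The proposition follows from this claim and Corollary~\ref{cor:cliff}.

Let $Y_0$ be a smooth variety carrying a family of these sheaves, all with the same support, whose Kodaira--Spencer map is injective. Choose $s\in H^0(K)$ whose divisor consists of $\kappa$ fibers meeting that support transversely. Consider the alternating form
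\[
\tau(x,y)=\int_S\Tr(x\circ y)\,s\qquad\text{on }\Ext^1(\cF,\cF).
\]
By Serre duality, its radical is the kernel of $s\colon\Ext^1(\cF,\cF)\to\Ext^1(\cF,\cF(K))$. Put $h=h^2(\End_0\cV)$. Then $\Ext^1(\cF,\cF)$ has dimension $\ed+h$, and $\Hom(\cF,\cF(K))$ has dimension $\kappa+1+h$. The exact sequence
\[
0\to\CC\to\Hom(\cF,\cF(K))\to\CC^{d\kappa}\to\Ext^1(\cF,\cF)\xrightarrow{\ s\ }\Ext^1(\cF,\cF(K))
\]
shows that the radical has dimension $(d-1)\kappa-h$. Every isotropic subspace thus has dimension at most $\frac12\ed+\frac12(d-1)\kappa$.

It remains to see that $\tau$ vanishes on $Y_0$. Up to a nonzero constant, the two-form that $\tau$ induces on $Y_0$ is the image of $s$ under the correspondence given by $\mathrm{ch}_2$ of the family \cite[Sections 10.1 and 10.3]{HL}. In the Grothendieck group of $Y_0\times S$, the family is the sum of a class pulled back from $S$ and of classes of subvarieties of codimension at least two. Each of these subvarieties maps into the fixed support curve, on whose components $s$ pulls back to zero as a two-form. Neither kind of term contributes, which proves the claim.
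\end{proof}

\section{Splitting loci on a general multisection}

We now prove Theorem~\ref{thm:A}(1), with the notation of Section~\ref{sec:FM}. For any cover, each component of $W^{\vec e}(C)$ has dimension at least $g-u(\vec e\,)$, because it is pulled back from a locus of codimension $u(\vec e\,)$ in the smooth stack of bundles on $\PP^1$. The locus $W^{\vec e}(C)$ is nonempty when $u(\vec e\,)\leq g$: this holds for a general cover \cite[Theorem 1.2]{Lar}, and passes to all covers by properness.

Let $\cP_{\vec e}\subset\cP$ be the locus where $\alpha_*L\cong\cO(\vec e\,)$. Up to twisting by $\alpha^*\cO(1)$, only finitely many of these loci are nonempty. So for the dimension statement it suffices to prove the following.
\begin{equation}\label{eq:goal}
\text{\emph{Every component of $\cP_{\vec e}$ that dominates $B$ has codimension at least $u(\vec e\,)$ in $\cP$.}}
\end{equation}
Write $\Delta$ and $\ed$ for the invariants of the bundles \eqref{eq:V}. By Proposition~\ref{prop:FM},
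\begin{equation}\label{eq:B}
\dim B=\tfrac12\ed-\tfrac12(k-1)\kappa=\tfrac12\Delta-O(\kappa).
\end{equation}
Every bundle below is obtained from one of the bundles \eqref{eq:V} by at most two modifications as in Lemma~\ref{lem:step}. For $c$ large, Lemma~\ref{lem:small}(3) shows that all of them are admissible and satisfy the hypothesis of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:prime}
Let $k$ be prime. For a general $C\in B$ and every $L$, we have $H^0(\End_0\cV(M))=0$.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:B}, there is an irreducible $Y\subset\bH(M)$ lying over $\cP$, with constant characteristic polynomial and $\dim Y\geq\frac12\Delta-O(\kappa)$. Let $D$ be the discriminant divisor. Take a large constant $T=O(1)$, and take $c$ large in terms of $T$.

On each fiber, $\cV$ is a subsheaf of degree $-k$ in a trivial bundle, so its gap there is at most $k$. As $\frac12\Delta=g+O(\kappa)$ and $g\geq c\kappa$, Lemma~\ref{lem:tame} shows that the general member of $Y$ has gap $\gamma>T\kappa$ along some horizontal component $\Gamma$ of $D$. Apply Lemma~\ref{lem:step}. In case (a), Theorem~\ref{thm:B} for $Y'$ gives $\dim Y\leq\frac12\Delta-\frac12T\kappa+O(\kappa)$, which is impossible for $T$ large.

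So we are in case (b), and $\varphi\colon\cV'\to\cV'(K+\sigma-\Gamma)$ is generically invertible. Taking determinants shows that $k(\sigma-\Gamma)$ is effective on the generic fiber. Hence $\Gamma$ is a section, and $\Gamma=\sigma$ because $\Lambda$ is torsion-free. Thus $\varphi$ is a nonzero traceless endomorphism of $\cV'$ on the generic fiber. There $\cV'$ is stable, and its degree $-k-r_-$ is prime to $k$. So it is geometrically stable and its endomorphisms are scalars, a contradiction.
\end{proof}

By Propositions~\ref{prop:FM} and~\ref{prop:prime}, for prime $k$ each $\cP_{\vec e}$ is smooth of codimension $u(\vec e\,)$ over a dense open subset of $B$. This gives \eqref{eq:goal}, and generic smoothness shows that $U^{\vec e}(C)$ is smooth for general $C$. The next proposition completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}
Statement \eqref{eq:goal} holds for composite $k\geq 14$.
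\end{proposition}

\begin{proof}
Suppose that a component $X$ of $\cP_{\vec e}$ dominates $B$ and has $\dim X>\ed-u(\vec e\,)$. We replace $X$ by dense open subsets without further mention. By Proposition~\ref{prop:FM}, its bundles carry Higgs fields, so $X$ is dominated by an irreducible $Y\subset\bH(M)$. By \eqref{eq:B} and Theorem~\ref{thm:B},
\begin{equation}\label{eq:near}
\tfrac12\Delta-O(\kappa)\leq\dim X\leq\dim Y\leq\tfrac12\Delta+O(\kappa).
\end{equation}
It follows that $u(\vec e\,)\geq g-O(\kappa)$. The gap along $\sigma$ therefore satisfies
\begin{equation}\label{eq:biggap}
\gamma\geq g/k^3-O(\kappa),
\end{equation}
which exceeds any given multiple of $\kappa$ when $c$ is large.

\smallskip\noindent\emph{Step 1: modification along $\sigma$.}
Apply Lemma~\ref{lem:step} with $\Gamma=\sigma$. Case (a) is excluded by \eqref{eq:near}, \eqref{eq:biggap} and Theorem~\ref{thm:B}. So $Y'\subset\bH(K)$ and $\dim Y'\geq\frac12\Delta'-O(\kappa)$.

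Let $\gamma'$ be the gap of the general $\cV'$ along $\sigma$. If $\gamma'>T_1\kappa$, apply Lemma~\ref{lem:step} to $Y'$, with $A=K$ and $\Gamma=\sigma$. Case (b) cannot occur, since $K-\sigma$ has negative fiber degree and $\det\varphi\neq 0$. Case (a) and Theorem~\ref{thm:B} give $\dim Y'\leq\frac12\Delta'-\frac12\gamma'+O(\kappa)$. In every case $\gamma'=O(\kappa)$. Hence $E'=\cV'|_\sigma$ satisfies
\begin{equation}\label{eq:xi}
h^0(\End E'(-2))=O(\kappa).
\end{equation}

Let $X'\subset\bM$ be the family of the bundles $\cV'$, and let $\ed'$ be its expected dimension. Write $\cO(\vec e\,)=E_+\oplus E_-$ and $u_\pm=h^1(\End E_\pm)$. Put $\cH=\sHom(E_-(\kappa+2),E_+)$ and $\ell=h^0(\cH)$. With $a$ as in \eqref{eq:drop}, we have
\begin{equation}\label{eq:exact}
\ell=a-r_+r_-(\kappa+1),\qquad\ed-\ed'=2a-r_+r_-(\kappa+2),\qquad u(\vec e\,)=u_++u_-+a-r_+r_- .
\end{equation}

\smallskip\noindent\emph{Step 2: the fibers of $X\to X'$.}
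Theorem~\ref{thm:B} gives $\dim X'\leq\frac12\Delta'+O(\kappa)$. By \eqref{eq:near} and \eqref{eq:exact}, the general fiber has dimension at least $\ell-O(\kappa)$. By \eqref{eq:reverse}, this fiber is parametrized by subbundles of $E'$ isomorphic to $E_-(\kappa+2)$, with quotient isomorphic to $E_+$. Call such a subbundle \emph{special} if it is preserved by a nonzero map $\xi\colon E'\to E'(-2)$.

For such a $\xi$, let $\cH_\xi\subset\cH$ be the subbundle of maps commuting with $\xi$. Then $\cH_\xi\neq\cH$. Otherwise $\xi$ would act on the subbundle and on the quotient by a section of $\cO(-2)$, hence by zero. It would then factor through a map $E_+\to E_-(\kappa)$, which vanishes. So the estimate \eqref{eq:loss} applies to $\cH_\xi$. With \eqref{eq:xi}, it shows that the special subbundles form a set of dimension at most $\ell-\gamma+O(\kappa)$. By \eqref{eq:biggap}, the general point of the fiber is not special.

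At a subbundle that is not special, let $\mathfrak p\subset\End E'$ be the sheaf of endomorphisms preserving it, and let $\mathfrak n$ be the nilpotent radical of $\mathfrak p$. Since $\End E'/\mathfrak n\cong\mathfrak p^\vee$, the group $H^1(\End E'/\mathfrak n)$ is dual to $H^0(\mathfrak p(-2))=0$. The sequence
\[
0\to\End E_+\oplus\End E_-\to\End E'/\mathfrak n\to\cH\to 0
\]
now shows that $H^0(\cH)\to H^1(\End E_+)\oplus H^1(\End E_-)$ is surjective. Deformations preserving both splitting types lie in its kernel. Therefore
\begin{equation}\label{eq:fiber}
\dim X\leq\dim X'+\ell-u_+-u_- .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Apply Proposition~\ref{prop:moduli} to $X'$, with $d=\gcd(r_+,r_-)$. If $\dim X'\leq\ed'$, then \eqref{eq:exact} and \eqref{eq:fiber} give $\dim X\leq\ed-u(\vec e\,)$, contrary to our assumption. So $d\geq 2$ and
\[
\dim X'\leq\tfrac12\ed'+\tfrac12(2d+1)\kappa+d .
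\]
On the other hand, $\ell=\frac12(\ed-\ed')-\frac12r_+r_-\kappa$ by \eqref{eq:exact}. Since $\dim X\geq\dim B$, formulas \eqref{eq:B} and \eqref{eq:fiber} give
\[
\dim X'\geq\tfrac12\ed'+\tfrac12(r_+-1)(r_--1)\kappa .
\]
As $\kappa\geq 1$ and $r_\pm$ are multiples of $d$, these two bounds imply
\[
(d-1)(k-d-1)\leq(r_+-1)(r_--1)\leq 4d+1 .
\]
For $2\leq d\leq 6$ this fails because $k\geq 14$. For $d\geq 7$ it fails because $k\geq 2d$. This contradiction proves the proposition.
\end{proof}

\end{document}
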